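\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bJ}{\mathbf J}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
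\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Ginzburg--Landau theory in crystals]{Homogenization of the BCS functional and Ginzburg--Landau theory in crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Ginzburg--Landau theory from the Bardeen--Cooper--Schrieffer (BCS) functional for electrons in a crystal, that is, in a periodic potential of order one that varies on the microscopic scale. For pair attractions of positive type, we prove that near the critical temperature the rescaled free energies are equi-coercive and $\Gamma$-converge to a Ginzburg--Landau functional. Its effective mass tensor is positive definite and is given by a nonlocal cell problem. No assumption is made on the band structure, and weak external fields with non-zero magnetic flux are allowed. For general attractions we obtain the same limit among states with small pairing, under non-degeneracy conditions. We also show that, without positive type, a crystal can have a first-order transition.
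\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the behavior, close to the critical temperature, of the free energies
\begin{equation}\label{eq:F}
\cF_h(\Gamma):=\tau(H_h\gamma)+T\,\tau(\Gamma\ln\Gamma)-h^d\int_{h^{-1}Q}\int_{\R^d}V(x-y)|\alpha(x,y)|^2\dd y\dd x,
\end{equation}
where $d\le3$, $Q:=[0,1)^d$, $\tau$ is the trace per unit volume, and
\begin{equation}\label{eq:Hh}
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad
H_h:=(-i\nabla+hA(hx))^2+W(x)+h^2U(hx)-\mu .
\end{equation}
Here $\gamma$ is the density matrix of the electrons, $\alpha$ is the Cooper pair wave function, and $A,U$ are external potentials. The crystal enters through the $\Z^d$-periodic potential $W$, which is neither small nor slowly varying. The parameter $h\to0$ is the ratio of the lattice constant to the size of the sample, and $T=T_c(1-Dh^2)$.

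The main result, Theorem~\ref{th:main}, states that the free energy relative to the normal state, multiplied by $2h^{-4}$, $\Gamma$-converges to
\begin{equation}\label{eq:GL}
\cE(\psi):=\int_Q \overline{\nabla_A\psi}\cdot M\nabla_A\psi+(c_1U-c_2D)|\psi|^2+c_3|\psi|^4\dd X,\qquad \nabla_A:=\nabla+2iA,
\end{equation}
and that low-energy states satisfy $\alpha(x,y)\approx h\psi(hx)\alpha_*(x,y)$ with a periodic profile $\alpha_*$. The matrix $M$ is given by the cell formula
\begin{equation}\label{eq:cell}
\xi\cdot M\xi=\min_{w\perp\ph_*}\Big\{\|w\|^2-\sum_{l\in\Z^d}\Big(\ip{w,b_lw}+2(\xi\cdot l)\re\ip{w,b_l\ph_*}-\tfrac12(\xi\cdot l)^2\ip{\ph_*,b_l\ph_*}\Big)\Big\}.
\end{equation}
In this formula $w$ ranges over $L^2(Q\times\R^d)$, $\ph_*=(2V)^{1/2}\alpha_*$, and the operators $b_l$, defined in \eqref{eq:bl}, describe the transfer of a pair between lattice cells. To our knowledge, this is the first rigorous derivation of Ginzburg--Landau theory in the presence of a crystal potential.

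\subsection*{Outline}
The remainder of this section reviews the literature and fixes the notation. Section~\ref{sec:setting} contains the model and the hypotheses. In Section~\ref{sec:prelim} we reduce \eqref{eq:F} to a functional of the gap function. Section~\ref{sec:pos} provides a majorization lemma and the spectral analysis of the linearized problem. Compactness is proved in Section~\ref{sec:comp}, and $\Gamma$-convergence in Section~\ref{sec:gamma}, where we also treat attractions that are not of positive type. Appendix~\ref{app} contains the expansions in $h$.

\subsection{State of the art and new contributions}

\subsection*{Physical background}
Gor'kov \cite{Gor} showed formally that the macroscopic theory of Ginzburg and Landau follows from BCS theory near $T_c$. Together with Melik-Barkhudarov \cite{GM} he extended the computation to anisotropic metals, where the mass of a pair becomes a tensor. Recent work on multi-band lattice models stresses that this tensor is not determined by the band energies. It also depends on the Bloch functions and on the relaxation of the gap function inside the unit cell \cite{Huh,Isk,KI}. In \eqref{eq:cell} this relaxation is described by the corrector $w$.

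\subsection*{Rigorous derivations}
The first proof is due to Frank, Hainzl, Seiringer and Solovej \cite{FHSS}. It was followed by results on the shift of the critical temperature \cite{FHSS2,FHL}, on degenerate pairing channels \cite{FL}, on magnetic fields with non-zero flux \cite{DHM1,DHM2}, and on critical points \cite{FHO}. All these works take $W=0$, so that the microscopic model is translation invariant. The multi-band functional of \cite{HLL} is translation invariant too.

This restriction matters for the method. The a priori bounds of \cite{FHSS,DHM1,DHM2} come from a relative entropy inequality, which bounds the free energy from below by a quadratic form that is smaller than its Hessian. The two forms agree on pair wave functions that commute with the one-body Hamiltonian. For $W=0$ the profile $\alpha_*$ has this property, but in a crystal there is no reason for it to. The gap between the two forms is analyzed by Roos \cite{Roos}. By Proposition~\ref{prop:first} below, it cannot be closed for general attractions in a crystal.

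\subsection*{Homogenization of nonlocal energies}
The Hessian of \eqref{eq:F} is a nonlocal quadratic form whose range is comparable to the period of the medium. For convolution-type energies this regime leads to nonlocal cell problems \cite{PZ,AAB}. Our notion of convergence is two-scale convergence \cite{All} in one group of variables, with the relative coordinate as a parameter; this variant is used for nonlocal energies in \cite{GHS}. The relation between \eqref{eq:cell} and the curvature of a band is that of the effective mass theorems \cite{AP}.

\subsection*{Contributions of this paper}
The main step is to find a replacement for the entropy inequality. When $V$ is of positive type, we show by a minimax argument that every gap function is the off-diagonal entry of a positive block operator whose diagonal entries cost no more energy (Lemma~\ref{le:major}). A Cauchy--Schwarz inequality for determinants then bounds the free energy from below by that of two auxiliary systems with uncharged pairs. This bound is accurate up to $O(h^4)$ and retains a coercive quartic term. The same lemma shows that the top band of the linearized problem has a simple, non-degenerate maximum at zero quasi-momentum (Proposition~\ref{prop:band}), so no spectral hypothesis is needed.

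The argument is in the spirit of Lieb's spin reflection positivity \cite{Lieb} and of the positivity methods for attractive mean-field models in \cite{BLS,BFJ}. For $W=0$, potentials of positive type were used in \cite{HS}. Perron--Frobenius theory in cones of operators goes back to \cite{Gross}. The Birman--Schwinger formulation and the extraction of magnetic phases follow \cite{FHL,Nen}.

We do not obtain a rate of convergence, and for $W=0$ the results of \cite{FHSS,DHM2} allow more general $V$. As in those papers, direct and exchange energies and the self-generated magnetic field are not part of the model.

\subsection*{Notation}
We write $p:=-i\nabla$ and $\ip x:=(1+|x|^2)^{1/2}$, and $1_j$ is the indicator of $j+Q$. Operators are identified with their kernels. Thus $\bar Z$ has the complex conjugate kernel, $Z$ is \emph{symmetric} if $Z(x,y)=Z(y,x)$, and $vZ$ is the kernel $v(x-y)Z(x,y)$. We set $(\sigma_lZ)(x,y):=Z(x+l,y+l)$. Throughout, $h=1/L$ with $L\in\mathbb N$, and $h$ is small when needed. The constants $c,C>0$ do not depend on $h$, and estimates containing an exponent $N$ hold for every $N$.

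\section{Setting and assumptions}\label{sec:setting}

We work under the following hypotheses.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \textbf{(Crystal)} $W\in L^2_{\rm loc}(\R^d)$ is real and $\Z^d$-periodic, and $\mu\in\R$. We set $H:=p^2+W-\mu$.
\item\label{H2} \textbf{(Pair attraction)} $V\ge0$ is continuous, even, not identically zero, and decays faster than any power. We set $v:=(2V)^{1/2}$.
\item\label{H3} \textbf{(Positive type)} $V(x)=\int e^{i\xi\cdot x}\hat V(\xi)\dd\xi$ with $0\le\hat V\in L^1(\R^d)$.
\item\label{H4} \textbf{(External fields)} $U$ and $A(X)-\frac12F_0X$ are real, smooth and $\Z^d$-periodic, where $F_0$ is an antisymmetric matrix with entries in $2\pi\Z$.
\item\label{H5} \textbf{(Temperature)} $T=T_c(1-Dh^2)$ with fixed $D\in\R$, where $T_c>0$ solves $\Lambda(T_c)=1$ and $\Lambda$ is defined in \eqref{eq:Lambda}.
\end{enumerate}

Let $g_a(X):=\frac12X\cdot F_0e_a$. The magnetic translations $\Theta_af(x):=e^{ig_a(hx)}f(x+Le_a)$, $a=1,\dots,d$, commute with each other and with $H_h$. We consider operators on $L^2(\R^d)\oplus L^2(\R^d)$ commuting with all $\Theta_a\oplus\bar\Theta_a$, together with their blocks, and we set
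\[
\tau(Z):=h^d\Tr(1_{LQ}Z1_{LQ}),\qquad \|Z\|_r:=\tau(|Z|^r)^{1/r}.
\]
Equivalently, $\tau$ is $h^d$ times the average of the traces of the Floquet fibers. We define $\ln|\det(1+Z)|$ by the same average, so that the usual inequalities for traces and determinants \cite{Sim} apply. We write $\tau_0$ for the trace per unit cell of $\Z^d$-periodic operators.

Let $\cH_h$ and $\cH_h^0$ be the Hilbert spaces of kernels with $\|\ph\|_2^2=h^d\int_{LQ\times\R^d}|\ph|^2<\infty$ that are invariant under all $\Theta_a\otimes\Theta_a$ and all $\Theta_a\otimes\bar\Theta_a$, respectively. A \emph{state} is an operator $0\le\Gamma\le1$ of the form \eqref{eq:Hh} that commutes with all $\Theta_a\oplus\bar\Theta_a$ and satisfies $\tau((1+|H_h|)\gamma)<\infty$. Then $\alpha\in\cH_h$ is symmetric. Let $\cF^0_h$ be the sum of the first two terms in \eqref{eq:F}. Its unique minimizer is the normal state $\Gamma_0$, which has $\alpha=0$ and $\gamma=(1+e^{H_h/T})^{-1}$. We study
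\[
\cE_h(\Gamma):=2h^{-4}\big(\cF_h(\Gamma)-\cF_h(\Gamma_0)\big).
\]

We next describe the linearized problem without external fields, at any temperature $T>0$. Let $\omega_n:=(2n+1)\pi T$ and $G_n:=(H-i\omega_n)^{-1}$, and define on $L^2(\R^{2d})$
\[
K_T\Delta:=T\sum_{n\in\Z}G_n\Delta G_n^*=\frac{\tanh(H_x/2T)+\tanh(H_y/2T)}{2(H_x+H_y)}\,\Delta .
\]
Let $\fK:=L^2(Q\times\R^d)$, and let $\chi$ be the projection of $L^2(\R^{2d})$ onto $\fK$. We set
\begin{equation}\label{eq:bl}
b_l:=\chi\,\sigma_{-l}\,vK_Tv\,\chi,\qquad b(q):=\sum_{l\in\Z^d}e^{iq\cdot l}b_l .
\end{equation}
The operators $b_l$ are real and satisfy $b_l^*=b_{-l}$. They are compact, because $\chi v$ vanishes at infinity and $G_n\otimes G_n^*$ is locally compact, and $\|b_l\|\le C\ip l^{-N}$ by \eqref{eq:CT}. If $\fK$ is identified with the kernels satisfying $\sigma_l\ph=e^{iq\cdot l}\ph$, then $b(q)$ is the corresponding fiber of $vK_Tv\ge0$. Hence $b(q)\ge0$, and
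\begin{equation}\label{eq:Lambda}
\Lambda(T):=\|vK_Tv\|=\max_q\|b(q)\|\le\|V\|_\infty/(2T).
\end{equation}

From now on $G_n$, $b_l$ and $K:=K_{T_c}$ are taken at $T_c$. Proposition~\ref{prop:band} will show that our hypotheses imply the following property.
\begin{enumerate}[label=(S)]
\item\label{S} The number $1$ is a simple eigenvalue of $b(0)$, with a real symmetric normalized eigenvector $\ph_*$, and $\|b(q)\|\le1-c\operatorname{dist}(q,2\pi\Z^d)^2$ for all $q$.
\end{enumerate}
We regard $\ph_*$ as a periodic kernel and set $\Delta_*:=v\ph_*$, $\alpha_*:=K\Delta_*$, and
\[
c_1:=\ip{\ph_*,\partial_\mu b(0)\ph_*},\qquad c_2:=-T_c\ip{\ph_*,\partial_Tb(0)\ph_*},\qquad c_3:=\frac{T_c}2\sum_n\tau_0\big((G_n\Delta_*G_n^*\Delta_*)^2\big).
\]
The functional \eqref{eq:GL} is defined on the space $H^1_A$ of all $\psi\in H^1_{\rm loc}(\R^d)$ with $\psi(X+e_a)=e^{-2ig_a(X)}\psi(X)$ for all $a$. It is set to $+\infty$ on the rest of $L^2(Q)$.

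\begin{definition}[Convergence of states]\label{def:conv}
Let $\psi\in L^2(Q)$, and for $x\in j+Q$ let $\psi^{(h)}(x)$ be the mean of $\psi$ over $h(j+Q)$. We write $\Gamma_h\to\psi$ if
\[
h^d\int_{LQ}\int_{\R^d}\big|h^{-1}\alpha_h(x,y)-\psi^{(h)}(x)\alpha_*(x,y)\big|^2\dd y\dd x\to0 .
\]
\end{definition}

\begin{remark}[On the hypotheses]
Hypothesis \ref{H1} allows Coulomb singularities in $d=3$. Gaussians and $e^{-|x|}$ satisfy \ref{H2}--\ref{H3}. Since $\Lambda$ is continuous and is multiplied by $g$ when $V$ is, a solution $T_c$ exists at large coupling.

In a metal it exists at every coupling. Indeed, test $b(0)$ with $\ph=v\,e^{-|x-y|^2}$. By \ref{H3}, $v\ph$ is a Fourier multiplier with continuous, strictly positive symbol. Keeping only its diagonal entries between Bloch waves of energy $|E|\le1$ gives
\[
\Lambda(T)\ge c\int_{-1}^1E^{-1}\tanh(E/2T)\dd\mathfrak n(E),
\]
where $\mathfrak n$ is the density of states measure of $H$. This diverges as $T\to0$ whenever $\int_{-1}^1|E|^{-1}\dd\mathfrak n=\infty$. The physical critical temperature is the largest solution of $\Lambda(T)=1$, but our results hold for each solution.
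\end{remark}

\section{Preliminaries on the reduced functional}\label{sec:prelim}

Let $\theta_j(z)$ be the integral of $hA(h\,\cdot)$ along the segment from $j\in\Z^d$ to $z$, and let
\[
J_jf(x):=e^{i\theta_j(x+j)}f(x+j).
\]
We put $\bJ_j:=J_j\otimes J_j$ on $\cH_h$ and $\bJ_j:=J_j\otimes\bar J_j$ on $\cH_h^0$. The \emph{cell coordinates} of a kernel $\ph$ are $u_j:=\chi\bJ_j\ph\in\fK$. They range over all sequences with $u_{j+Le_a}=e^{-2ig_a(hj)}u_j$ in the first case, and with $u_{j+Le_a}=u_j$ in the second. We set $\|u\|_r^r:=h^d\sum_{j\in LQ}\|u_j\|^r$, so that $\|u\|_2=\|\ph\|_2$. Moreover,
\begin{equation}\label{eq:schatten}
\|v\ph\|_r\le C\|u\|_r\qquad\text{for }2\le r\le\infty .
\end{equation}
To see this, write $v\ph=\sum_l\sum_j1_j(v\ph)1_{j+l}$. For fixed $l$ the inner sum is an orthogonal direct sum of blocks whose Hilbert--Schmidt norms are at most $C\ip l^{-N}\|u_j\|$. In particular, $v\ph$ is always a bounded operator.

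Let $G_{h,n}:=(H_h-i\omega_n)^{-1}$, with $\omega_n$ taken at temperature $T$. For bounded $\Delta\in\cH_h$ we define
\[
K_h\Delta:=T\sum_nG_{h,n}\Delta\bar G_{h,n},\qquad Y_n:=G_{h,n}\Delta\bar G_{h,n}\Delta^*,\qquad \cP_h(\Delta):=T\sum_n\ln|\det(1+Y_n)| .
\]
The operator $K_h$ is bounded and self-adjoint on $\cH_h$, and it commutes with transposition because $G_{h,n}^*=G_{h,-n-1}$. From $2\ln|\det(1+Y)|=\tau\ln(1+Y+Y^*+Y^*Y)$ we get
\begin{equation}\label{eq:Pup}
\cP_h(\Delta)\le\ip{\Delta,K_h\Delta}+C\|\Delta\|_4^4 .
\end{equation}
If $\|\Delta\|_\infty\le T$, then $\|Y_n\|_\infty\le\frac12$, and the logarithmic series gives
\begin{equation}\label{eq:Pexp}
\cP_h(\Delta)=\ip{\Delta,K_h\Delta}-\frac T2\sum_n\re\tau(Y_n^2)+O(\|\Delta\|_6^6).
\end{equation}

\begin{lemma}[Gibbs principle]\label{le:gibbs}
Let $\Delta\in\cH_h$ be bounded and symmetric, and set
\[
\cR_h(\Gamma,\Delta):=2\big(\cF_h^0(\Gamma)-\cF_h^0(\Gamma_0)-\re\ip{\Delta,\alpha}\big)+\cP_h(\Delta).
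\]
\begin{enumerate}[label=(\roman*)]
\item The infimum of $\cR_h(\cdot,\Delta)$ over all states is zero.
\item If $\|\Delta\|_\infty\le T$, then $\|\alpha-K_h\Delta\|_2^2\le C\big(\cR_h(\Gamma,\Delta)+\|\Delta\|_4^4\big)$ for every state $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part (i).} Let $\Pi:=1(H_h\le m)$, and suppose first that $\Delta=\Pi\Delta\bar\Pi$. Replace $\Gamma$ by its block-diagonal part with respect to $\Pi\oplus\bar\Pi$, $\Pi^\perp\oplus0$ and $0\oplus\bar\Pi^\perp$. This preserves the linear terms and does not decrease the entropy. On the last two blocks the optimal choice is $\Gamma_0$. The first block has finite dimension in each fiber. Since $\Gamma$ and $1-\Gamma$ are antiunitarily equivalent, $2\cF_h^0-2\re\ip{\Delta,\alpha}$ equals on this block, up to a constant,
\[
\tau(\mathbf H_\Delta\Gamma)+T\tau\big(\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)\big),\qquad \mathbf H_\Delta:=\begin{pmatrix}H_h&-\Delta\\-\bar\Delta&-\bar H_h\end{pmatrix}.
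\]
The minimum is $-T\tau\ln(2\cosh(\mathbf H_\Delta/2T))$. It is attained at $(1+e^{\mathbf H_\Delta/T})^{-1}$, which has the form \eqref{eq:Hh}. Now $\cosh(E/2T)=\prod_n|1+iE/\omega_n|$, and Schur's formula gives
\[
\det(\mathbf H_\Delta-i\omega_n)=\det(\mathbf H_0-i\omega_n)\det(1+Y_n).
\]
Hence $\min\cR_h(\cdot,\Delta)=0$, with a minimizer satisfying $\alpha=\Pi\alpha\bar\Pi$.

For general $\Delta$, put $\Delta_m:=\Pi\Delta\bar\Pi$. Then $\Delta_m\to\Delta$ in $\cH_h$ and in each fiber, and $\Delta-\Delta_m$ is orthogonal to the $\alpha$ just found. It therefore suffices to show that $\cP_h(\Delta_m)\to\cP_h(\Delta)$. Let $Z:=\Delta\bar G_{h,n}\Delta^*$. As $\omega_n\im Z\le0$, the operator $H_h-i\omega_n+Z$ has an inverse of norm at most $|\omega_n|^{-1}$, and
\[
(1+Y_n)^{-1}=1-(H_h-i\omega_n+Z)^{-1}Z.
\]
So in each fiber $\ln|\det(1+Y_n)|$ is bounded in modulus by $\omega_n^{-2}\Tr\Delta^*\Delta$. The same bound holds for $\Delta_m$, and dominated convergence applies.

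\textit{Part (ii).} Let $\Xi:=\eps(\alpha-K_h\Delta)$ with $0<\eps\le1$. This kernel is symmetric, and $\|\Xi\|_4^4\le C\|\Xi\|_2^2$ because $\|\Xi\|_\infty\le C$. By (i), \eqref{eq:Pup} and \eqref{eq:Pexp},
\[
0\le\cR_h(\Gamma,\Delta+\Xi)\le\cR_h(\Gamma,\Delta)-(2\eps-C\eps^2)\|\alpha-K_h\Delta\|_2^2+C\|\Delta\|_4^4 .
\]
A small fixed $\eps$ gives the claim.
\end{proof}

The \emph{reduced functional} is $\cI_h(\ph):=\|\ph\|_2^2-\cP_h(v\ph)$ for $\ph\in\cH_h$. Completing the square, we obtain for every state $\Gamma$ and every symmetric $\ph\in\cH_h$
\begin{equation}\label{eq:identity}
h^4\cE_h(\Gamma)=\cI_h(\ph)+\cR_h(\Gamma,v\ph)-\|\ph-v\alpha\|_2^2 .
\end{equation}
In particular, $h^4\cE_h(\Gamma)\ge\cI_h(v\alpha)$.

\section{Positivity and the Cooper pair band}\label{sec:pos}

By \ref{H3}, multiplication of kernels by $v^2$ preserves positivity of bounded operators and of block operators, because
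\begin{equation}\label{eq:CP}
v^2Z=2\int\hat V(\xi)\,e^{i\xi\cdot x}Ze^{-i\xi\cdot x}\dd\xi .
\end{equation}
We do not assume the same for $v$. The next lemma serves as a substitute. Taking $h=1$ and $A=0$, it also covers $\Z^d$-periodic kernels.

\begin{lemma}[Majorization]\label{le:major}
For every $\ph\in\cH_h$ there are Hermitian kernels $\ph_1,\ph_2$ with $\ph_1,\bar\ph_2\in\cH_h^0$ such that
\[
\|\ph_1\|_2^2+\|\ph_2\|_2^2\le2\|\ph\|_2^2\qquad\text{and}\qquad \boldsymbol\Delta:=\begin{pmatrix}v\ph_1&v\ph\\(v\ph)^*&v\ph_2\end{pmatrix}\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of Hermitian pairs satisfying the norm bound. It is convex and weakly compact. Let $\mathcal C$ be the convex cone of bounded operators
\[
\mathbf Z=\begin{pmatrix}Z_1&Z\\Z^*&Z_2\end{pmatrix}\ge0
\]
that commute with all $\Theta_a\oplus\bar\Theta_a$ and have $\|\mathbf Z\|_2<\infty$. Changing the sign of $Z$ gives another positive operator $\mathbf Z'$. By \eqref{eq:CP},
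\[
0\le\tau\big(\mathbf Z'(v^2\mathbf Z)\big)=\|vZ_1\|_2^2+\|vZ_2\|_2^2-2\|vZ\|_2^2 .
\]
Consequently, for each $\mathbf Z\in\mathcal C$,
\[
\max_{\mathcal B}\tau(\boldsymbol\Delta\mathbf Z)=\sqrt2\,\|\ph\|_2\big(\|vZ_1\|_2^2+\|vZ_2\|_2^2\big)^{1/2}+2\re\ip{\ph,vZ}\ge0 .
\]
Fan's minimax theorem \cite{Fan} gives $\max_{\mathcal B}\inf_{\mathcal C}=\inf_{\mathcal C}\max_{\mathcal B}$ for any separately affine function on a product of convex sets, provided $\mathcal B$ is compact and the function is continuous on $\mathcal B$. So one pair in $\mathcal B$ satisfies $\tau(\boldsymbol\Delta\mathbf Z)\ge0$ for all $\mathbf Z\in\mathcal C$. By \eqref{eq:schatten} the negative part of $\boldsymbol\Delta$ belongs to $\mathcal C$, and hence it vanishes.
\end{proof}

We use the lemma as follows. Put $\Delta:=v\ph$ and $\Delta_i:=v\ph_i$, and let $R_1,R_2$ be the two block rows of $\boldsymbol\Delta^{1/2}$. Then $\Delta_i=R_iR_i^*$ and $\Delta=R_1R_2^*$, so that
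\begin{equation}\label{eq:four}
\|\Delta\|_4^2\le\|\Delta_1\|_4\|\Delta_2\|_4 .
\end{equation}
If $Z_1\oplus Z_2$ is bounded and commutes with the translations, and $C_i:=R_i^*Z_iR_i$, then by cyclicity
\begin{equation}\label{eq:traces}
\|C_i\|_2^2=\tau(Z_i\Delta_iZ_i^*\Delta_i),\qquad \tau(C_1C_2^*)=\tau(Z_1\Delta Z_2^*\Delta^*).
\end{equation}
In each fiber, $\det(1+Z_1\Delta Z_2^*\Delta^*)=\det(1+C_1C_2^*)=\sum_k\Tr\big(\wedge^kC_1\,(\wedge^kC_2)^*\big)$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:CS}
\ln|\det(1+Z_1\Delta Z_2^*\Delta^*)|\le\frac12\sum_{i=1,2}\tau\ln(1+|C_i|^2).
\end{equation}

\begin{proposition}[The Cooper pair band]\label{prop:band}
Property \ref{S} holds, and the sign of $\ph_*$ can be chosen so that $\Delta_*$ is a non-negative injective operator. In particular, $c_3=\frac{T_c}2\sum_n\|\Delta_*^{1/2}G_n\Delta_*^{1/2}\|_4^4>0$.
\end{proposition}

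\begin{proof}
Let $\lambda:=\|b(0)\|>0$. We call the eigenvectors of $b(0)$ with eigenvalue $\lambda$ top eigenvectors.

\textit{Step 1: Irreducibility.} Let $\ph$ be a top eigenvector with $\Delta:=v\ph\ge0$. We claim that $\Delta$ and $K\Delta$ are injective. Note that $\Delta\neq0$, since $\lambda\ph=vK\Delta$. We have
\[
\ker K\Delta=\{f:\Delta G_n^*f=0\text{ for all }n\}\subset\ker\Delta,
\]
because $i\omega_nG_n^*\to1$ strongly. On the other hand, $\lambda\Delta=v^2K\Delta$, and $\hat V>0$ near the origin. So \eqref{eq:CP} gives $e^{i\xi\cdot x}\ker\Delta\subset\ker K\Delta$ for small $\xi$. Thus the two kernels coincide and are invariant under all $e^{i\xi\cdot x}$ and all $G_n^*$. The projection onto them is then an indicator function commuting with $H$. It preserves $H^1(\R^d)$, so it is constant, and it vanishes because $\Delta\ne0$.

\textit{Step 2: Simplicity.} Since $b(0)$ commutes with $\ph\mapsto\ph^*$, the top eigenspace is spanned by Hermitian kernels. Let $\ph$ be one of them. With $\ph_1,\ph_2$ from Lemma~\ref{le:major}, set $\ph':=\frac12(\ph_1+\ph_2)$ and $\ph_\pm:=\frac12(\ph'\pm\ph)$. Then $\|\ph'\|\le\|\ph\|$, and testing $\boldsymbol\Delta$ on vectors $(f,\pm f)$ shows that $\Delta_\pm:=v\ph_\pm\ge0$. Hence
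\[
0\ge\ip{\ph',b(0)\ph'}-\ip{\ph,b(0)\ph}=4\tau_0(\Delta_+K\Delta_-)\ge0 .
\]
It follows that $\ph'$ and $\ph_\pm$ lie in the top eigenspace and that $\tau_0(\Delta_+K\Delta_-)=0$. By Step~1, one of $\ph_\pm$ vanishes, so $v\ph$ has a sign.

Any two Hermitian top eigenvectors now satisfy $\lambda\ip{\ph,\tilde\ph}=\tau_0\big((v\ph)K(v\tilde\ph)\big)\ne0$. Thus $\lambda$ is simple. Let $\ph_*$ be the normalized Hermitian eigenvector with $v\ph_*\ge0$. The kernel $\bar\ph_*$ has the same properties, so $\ph_*$ is real and symmetric.

\textit{Step 3: Comparison of fibers.} For a periodic Hermitian $\Delta$, let $s_n[\Delta](k)$ be the trace of the Bloch fiber of $G_n\Delta(\im G_0)\Delta$ at quasi-momentum $k$. The map $\Delta\mapsto s_n[\Delta]$ is Lipschitz from $\|\cdot\|_2$-bounded sets to $L^1(\R^d/2\pi\Z^d)$. With $s_n:=s_n[\Delta_*]$, we claim that
\begin{equation}\label{eq:shift}
\eps(q)^2:=\lambda-\|b(q)\|\ge0\qquad\text{and}\qquad\|s_n(\cdot+q)-s_n\|_{L^1}\le C\eps(q).
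\end{equation}
Write a normalized eigenvector of $b(q)$ with eigenvalue $\|b(q)\|$ as $e^{iq\cdot x}\ph(x,y)$ with $\ph$ periodic. Apply Lemma~\ref{le:major} to $\ph$ and set
\[
C_{1,n}:=R_1^*e^{-iq\cdot x}G_ne^{iq\cdot x}R_1,\qquad C_{2,n}:=R_2^*G_nR_2,\qquad\tilde\ph_1:=e^{iq\cdot x}\ph_1e^{-iq\cdot x},\qquad\tilde\ph_2:=\ph_2 .
\]
By \eqref{eq:traces}, we have $\|b(q)\|=T_c\sum_n\tau_0(C_{1,n}C_{2,n}^*)$ and $T_c\sum_n\|C_{i,n}\|_2^2=\ip{\tilde\ph_i,b(0)\tilde\ph_i}$. Therefore
\[
2(\lambda-\|b(q)\|)=\lambda\Big(2-\sum_i\|\tilde\ph_i\|^2\Big)+\sum_i\ip{\tilde\ph_i,(\lambda-b(0))\tilde\ph_i}+T_c\sum_n\|C_{1,n}-C_{2,n}\|_2^2 ,
\]
and all three terms are non-negative. By the spectral gap of $b(0)$, the first two give $\tilde\ph_i=t_i\ph_*+O(\eps(q))$ with real $t_i$ and $t_1^2+t_2^2=2+O(\eps(q))$. The third gives $t_1^2-t_2^2=O(\eps(q))$. Thus $s_n[v\tilde\ph_i]=s_n+O(\eps(q))$ in $L^1$.

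Finally, the fiber trace of $C_{i,n}\im C_{i,0}$ at $k$ equals $s_n[v\tilde\ph_1](k+q)$ for $i=1$ and $s_n[v\tilde\ph_2](k)$ for $i=2$. By the third term again, these two functions differ by $O(\eps(q))$ in $L^1$. This proves \eqref{eq:shift}. It also shows that $\lambda=\Lambda(T_c)=1$.

\textit{Step 4: Non-degeneracy.} Suppose that $q_0$ is a period of all $s_n$. We show that $q_0\in2\pi\Z^d$. The operator $\rho:=\Delta_*(\im G_0)\Delta_*$ is non-negative and injective, and
\[
s_n(k)=\int(E-i\omega_n)^{-1}\dd\nu_k(E),\qquad\nu_k:=\Tr\big(\rho(k)\,1(H(k)\in\cdot)\big).
\]
A bounded analytic function on $\{\im z>\omega_0/2\}$ that vanishes at all $i\omega_n$, $n\ge0$, is zero, because these points violate the Blaschke condition. Hence $\nu_{k+q_0}=\nu_k$ for almost every $k$. By injectivity of $\rho$, the bottom of the support of $\nu_k$ is the lowest band energy $E_1(k)$ for almost every $k$. Continuity gives $E_1(q_0)=E_1(0)$.

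Let $f_0>0$ be the ground state of $H(0)$, and write a normalized ground state of $H(q_0)$ as $ff_0$. Then $0=E_1(q_0)-E_1(0)=\int_Q|\nabla f|^2f_0^2$. So $f$ is constant, and $q_0\in2\pi\Z^d$.

By \eqref{eq:shift}, it follows that $\eps(q)>0$ for $q\notin2\pi\Z^d$. Suppose that $\eps(q_m)/|q_m|\to0$ for some $q_m\to0$, and put $N_m:=\lfloor|q_m|^{-1}\rfloor$. Along a subsequence $N_mq_m$ converges to a unit vector $q_0$, while
\[
\|s_n(\cdot+N_mq_m)-s_n\|_{L^1}\le CN_m\eps(q_m)\to0.
\]
Then $q_0$ is a period of all $s_n$, which is impossible. This proves \ref{S}.
\end{proof}

\section{Compactness of low-energy states}\label{sec:comp}

Let $P$ be the projection of $\fK$ onto $\ph_*$. We define the shifts $(S_lu)_j:=e^{2i\theta_j(j+l)}u_{j+l}$ on $\cH_h$ and $(S_lu)_j:=u_{j+l}$ on $\cH_h^0$, and we set
\[
\cN(u)^2:=h^2\|u\|_2^2+\|P^\perp u\|_2^2+\sum_a\|(S_{e_a}-1)u\|_2^2 .
\]
By Stokes' theorem, $S_lS_{l'}=S_{l+l'}+O(h^2|l||l'|)$. Together with the discrete Sobolev inequality for the periodic function $j\mapsto\|u_j\|$, this gives
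\begin{equation}\label{eq:sob}
\|S_lu-Pu\|_2\le C\ip l^2\cN(u),\qquad h^{1/2}\|u\|_\infty\le\|u\|_6\le Ch^{-1}\cN(u).
\end{equation}
Let $B_h:=vK_hv$ on $\cH_h$, and let $B_h^0\ph:=T\sum_nv\big(G_{h,n}(v\ph)G_{h,n}^*\big)$ on $\cH^0_h$. We let these operators act on cell coordinates and write
\[
\cQ_h(u):=\ip{u,(1-B_h)u},\qquad\cQ_h^0(u):=\ip{u,(1-B_h^0)u}.
\]
The next two lemmas use \ref{S}, but not \ref{H3}. The first is proved in Appendix~\ref{app}.

\begin{lemma}[Expansions]\label{le:exp}
Let $\ph$ belong to $\cH_h$, respectively $\cH_h^0$, with cell coordinates $u$, and let $\Delta=v\ph$.
\begin{enumerate}[label=(\roman*)]
\item The cell coordinates of $G_{h,n}\Delta\bar G_{h,n}$, respectively $G_{h,n}\Delta G_{h,n}^*$, equal $\ip{\ph_*,u_j}\,G_n\Delta_*G_n^*$ up to an error $O(\omega_n^{-2}\cN(u))$ in $\|\cdot\|_2$.
\item In operator norm,
\[
B_h^0=\sum_lb_lS_l+O(h^2),\qquad B_h=\sum_l\big(b_l+h^2b_l'(hj)\big)S_l+O(h^3).
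\]
Here $b_l'(X)$ is smooth and periodic in $X$, its $C^1$-norm is $O(\ip l^{-N})$, and $\re\ip{\ph_*,\sum_lb'_l(X)\ph_*}=c_2D-c_1U(X)$.
\item For $\ph\in\cH_h$ we have $\frac T2\sum_n\re\tau(Y_n^2)=c_3\|Pu\|_4^4+O\big(\cN(u)\|u\|_6^3\big)$.
\end{enumerate}
\end{lemma}

By \eqref{eq:schatten}, \eqref{eq:Pexp} and (iii), whenever $\|u\|_\infty$ is small enough,
\begin{equation}\label{eq:Iexp}
\cI_h(\ph)=\cQ_h(u)+c_3\|Pu\|_4^4+O\big(\cN(u)\|u\|_6^3+\|u\|_6^6\big).
\end{equation}
If $\cN(u)\le Ch^2$, then \eqref{eq:sob} shows that this formula applies and that the error is $O(h^5)$.

We write $b^a:=\sum_ll_ab_l$ and $b^{aa'}:=\sum_ll_al_{a'}b_l$. Since $b^a$ is real and skew-adjoint and $\ph_*$ is real, $Pb^aP=0$.

\begin{lemma}[Coercivity]\label{le:coer}
Both $\cQ_h(u)$ and $\cQ_h^0(u)$ are bounded below by $c\,\cN(u)^2-Ch^2\|u\|_2^2$.
\end{lemma}

\begin{proof}
For small $q$, the top eigenvalue of $b(q)$ is simple and isolated, and its eigenprojection is $P+O(|q|)$. Hence \ref{S} implies
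\begin{equation}\label{eq:symbol}
1-b(q)\ge c\Big(P^\perp+\sum_a|e^{iq_a}-1|^2\Big)\qquad\text{for all }q.
\end{equation}
The claim for $\cQ_h^0$ follows by Fourier series and Lemma~\ref{le:exp}(ii).

For $\cQ_h$, choose a real $f\in C_c^\infty(\R^d)$ with $\sum_{m\in\Z^d}f(\cdot-m)^2=1$, and put $w_j:=h^{d/2}f(hj)u_j$. Then $w\in\ell^2(\Z^d;\fK)$ has norm $\|u\|_2$. Since $\sum_mf(X-m)f(X+hl-m)=1+O(h^2|l|^2)$,
\[
\cQ_h(u)=\|w\|^2-\sum_l\ip{w,b_lS_lw}+O(h^2\|w\|^2).
\]
Let $S^0_l$ be the ordinary shift, and let $n(w)^2:=\|P^\perp w\|^2+\sum_a\|(S^0_{e_a}-1)w\|^2$. On the support of $w$ the function $A(hj)$ is bounded, and
\[
S_l=\big(1+2ihA(hj)\cdot l+O(h^2|l|^2)\big)S_l^0.
\]
By \eqref{eq:symbol}, the term of order zero contributes at least $c\,n(w)^2$. In the term of order one we replace $S_l^0$ by $1$ and use $Pb^aP=0$. This shows that it is $O(h\|w\|n(w))$. Thus $\cQ_h(u)\ge\frac c2n(w)^2-Ch^2\|w\|^2$. Finally, $\cN(u)\le C(n(w)+h\|w\|)$ by the product rule.
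\end{proof}

\begin{proposition}[A priori bound]\label{prop:apriori}
We have $\cI_h\ge-Ch^4$ on $\cH_h$. If $\cI_h(\ph)\le C_0h^4$, then the cell coordinates of $\ph$ satisfy $\cN(u)\le Ch^2$, where $C$ depends on $C_0$.
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction to uncharged pairs.} Let $\eta(s):=s^2-\ln(1+s^2)$. On $[0,\infty)$ this function is convex, increasing, and comparable to $\min(s^2,s^4)$. Apply Lemma~\ref{le:major}, and use \eqref{eq:traces}--\eqref{eq:CS} with $Z_1=G_{h,n}$ and $Z_2=\bar G_{h,n}^*$. Keeping $\eta$ only for $n=0$, we find
\begin{equation}\label{eq:reflect}
\cI_h(\ph)\ge\Big(\|\ph\|_2^2-\tfrac12\|\ph_1\|_2^2-\tfrac12\|\ph_2\|_2^2\Big)+\tfrac12(I_1+I_2),\qquad I_1:=\cQ_h^0(u^1)+T\tau\big(\eta(|R_1^*G_{h,0}R_1|)\big).
\end{equation}
Here $u^1$ denotes the cell coordinates of $\ph_1$. The quantities $I_2$ and $u^2$ are defined in the same way from $\ph_2$, with $A$ replaced by $-A$.

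\textit{Step 2: The quartic term.} For a compact operator $Z$ and an orthonormal family $(f_m)$, the numbers $|\ip{f_m,Zf_m}|$ are weakly majorized by the singular values of $Z$ \cite[Chapter~1]{Sim}. Hence $\Tr\eta(|Z|)\ge\Tr\eta(|\im Z|)$. In each fiber, $\im(R_1^*G_{h,0}R_1)=\omega_0R_1^*G_{h,0}^*G_{h,0}R_1$ has the same non-zero eigenvalues as $\omega_0G_{h,0}\Delta_1G_{h,0}^*$. Jensen's inequality for the unit vectors $f_j:=J_j^*1_Q$, which are supported in $j+Q$, gives
\[
\tau\big(\eta(|R_1^*G_{h,0}R_1|)\big)\ge h^d\sum_{j\in LQ}\eta(m_j),\qquad m_j:=\omega_0\ip{f_j,G_{h,0}\Delta_1G_{h,0}^*f_j}.
\]
Put $z_j:=\ip{\ph_*,u^1_j}$. By Lemma~\ref{le:exp}(i), $\|m-\kappa z\|_2\le C\cN(u^1)$, where $\kappa:=\pi T_c\ip{1_Q,G_0\Delta_*G_0^*1_Q}$. This number is positive by Proposition~\ref{prop:band}. Moreover,
\[
\min(|z_j|^2,|z_j|^4)\le C\eta(m_j)+C|m_j-\kappa z_j|^2.
\]
We keep only a small multiple of the $\eta$-term in $I_1$, so that the resulting error can be absorbed by Lemma~\ref{le:coer}. Using also $\|u^1\|_2^2\le\|z\|_2^2+\cN(u^1)^2$, we obtain
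\[
I_1\ge c\,\cN(u^1)^2+h^d\sum_{j\in LQ}\big(c\min(|z_j|^2,|z_j|^4)-Ch^2|z_j|^2\big)\ge c\,\cN(u^1)^2-Ch^4 .
\]
The same holds for $I_2$, and the lower bound on $\cI_h$ follows.

\textit{Step 3: Return to charged pairs.} Let $\cI_h(\ph)\le C_0h^4$. Then $\cN(u^i)\le Ch^2$, and the bracket in \eqref{eq:reflect} is $O(h^4)$. In particular, $\|u\|_2\le Ch$. By \eqref{eq:sob}, \eqref{eq:schatten} and \eqref{eq:four}, we also have $\|v\ph\|_4\le Ch$. Now \eqref{eq:Pup} gives $\cQ_h(u)\le Ch^4$, and Lemma~\ref{le:coer} gives $\cN(u)\le Ch^2$.
\end{proof}

For cell coordinates $u^h$ of kernels in $\cH_h$, let $\psi_h(X):=h^{-1}\ip{\ph_*,u^h_j}$ for $X\in h(j+Q)$. We write $u^h\to\psi$ if $\psi_h\to\psi$ in $L^2(Q)$ and $\|P^\perp u^h\|_2=o(h)$.

\begin{lemma}[Two-scale limits]\label{le:limit}
Let $\ph_h\in\cH_h$ be symmetric, with $\cN(u^h)\le Ch^2$. Along a subsequence, $u^h\to\psi\in H^1_A$ and $h^{-4}\|Pu^h\|_4^4\to\int_Q|\psi|^4$. If $\Gamma_h$ are states with $\cR_h(\Gamma_h,v\ph_h)\le Ch^4$, then $\Gamma_h\to\psi$ along the same subsequence.
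\end{lemma}

\begin{proof}
On bounded sets of $X=hj$, the phase in $S_{e_a}$ is $1+O(h)$. So $\psi_h$ and its difference quotients of step $h$ are bounded in $L^2_{\rm loc}$. A subsequence converges in $L^2_{\rm loc}$ to some $\psi\in H^1_{\rm loc}$, which inherits the quasi-periodicity. By \eqref{eq:sob} the convergence also holds in $L^4(Q)$.

By Lemma~\ref{le:gibbs}(ii), $\|\alpha_h-K_hv\ph_h\|_2\le Ch^2$. Lemma~\ref{le:exp}(i) then shows that the cell coordinates of $\alpha_h$ are $h\psi_h(hj)\alpha_*+O(h^2)$ in $\|\cdot\|_2$. For $j\in LQ$ the phases in $\bJ_j$ tend to $1$, locally uniformly in $(x,y)$ and uniformly in $j$. Since $\alpha_*\in\fK$, they can be dropped, and $\Gamma_h\to\psi$.
\end{proof}

\section{$\Gamma$-convergence of $\cE_h$}\label{sec:gamma}

\begin{theorem}[Ginzburg--Landau theory in a crystal]\label{th:main}
Assume \ref{H1}--\ref{H5}. Then $M$ is positive definite, $c_3>0$, and the following statements hold as $h\to0$.
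\begin{enumerate}[label=(\roman*)]
\item If $\sup_h\cE_h(\Gamma_h)<\infty$, then a subsequence of $(\Gamma_h)$ converges to some $\psi\in H_A^1$.
\item If $\Gamma_h\to\psi$, then $\liminf\cE_h(\Gamma_h)\ge\cE(\psi)$.
\item For each $\psi\in H^1_A$ there are states $\Gamma_h\to\psi$ with $\cE_h(\Gamma_h)\to\cE(\psi)$.
\end{enumerate}
Consequently,
\[
\inf\cF_h=\cF_h(\Gamma_0)+\tfrac12h^4\min\cE+o(h^4),
\]
and states with $\cF_h(\Gamma_h)\le\inf\cF_h+o(h^4)$ converge, up to subsequences, to minimizers of $\cE$.
\end{theorem}

We first solve the cell problem and identify the limit of the quadratic part.

\begin{proposition}[Correctors]\label{prop:cell}
Assume \ref{S}, and let $w_a\perp\ph_*$ solve $(1-b(0))w_a=b^a\ph_*$. The minimum in \eqref{eq:cell} is attained at $\sum_a\xi_aw_a$, and
\[
M_{aa'}=\tfrac12\ip{\ph_*,b^{aa'}\ph_*}-\ip{w_a,(1-b(0))w_{a'}}=\ip{\ph_*,\tfrac12b^{aa'}\ph_*+b^aw_{a'}}.
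\]
Moreover, $\|b(q)\|=1-q\cdot Mq+O(|q|^3)$, so that $M$ is positive definite.
\end{proposition}

\begin{proof}
The operator $1-b(0)$ is strictly positive on $\ph_*^\perp$, and $b^a\ph_*\perp\ph_*$. So $w_a$ exists and is real. The formulas follow by completing the square and using $(b^a)^*=-b^a$. The expansion is the second-order perturbation formula for the simple top eigenvalue of
\[
b(q)=b(0)+i\sum_aq_ab^a-\frac12\sum_{a,a'}q_aq_{a'}b^{aa'}+O(|q|^3).
\]
Comparing it with \ref{S} gives $M\ge c$.
\end{proof}

Let $\cL:=-\nabla_A\cdot M\nabla_A+c_1U-c_2D$, with form domain $H^1_A$. For smooth $\zeta\in H^1_A$ we set
\begin{equation}\label{eq:ansatz}
u^\zeta_j:=h\zeta(hj)\ph_*+h^2\sum_a(\nabla_{A,a}\zeta)(hj)\,w_a .
\end{equation}

\begin{lemma}\label{le:quad}
Assume \ref{S}. Then $h^{-4}\cQ_h(u^\zeta)\to\ip{\zeta,\cL\zeta}$. If $u^h\to\psi\in H^1_A$, then $\liminf h^{-4}\cQ_h(u^h)\ge\ip{\psi,\cL\psi}$.
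\end{lemma}

\begin{proof}
For smooth $f\in H^1_A$, Taylor's formula for $t\mapsto e^{2i\theta_j(j+tl)}f(hj+thl)$ reads
\[
e^{2i\theta_j(j+l)}f(hj+hl)=\big(f+h\,l\cdot\nabla_Af+\tfrac12h^2(l\cdot\nabla_A)^2f\big)(hj)+O(h^3|l|^3).
\]
We insert this and \eqref{eq:ansatz} into Lemma~\ref{le:exp}(ii). The terms of order $h$ and $h^2$ cancel by the equations for $\ph_*$ and $w_a$. What remains is $((1-B_h)u^\zeta)_j=h^3z(hj)+O(h^4)$ in $\|\cdot\|_2$, where
\[
z:=-\sum_{a,a'}(\nabla_{A,a}\nabla_{A,a'}\zeta)\big(\tfrac12b^{aa'}\ph_*+b^aw_{a'}\big)-\zeta\sum_lb'_l\ph_* .
\]
By Proposition~\ref{prop:cell}, $\ip{\ph_*,z}=(\cL+i\beta)\zeta$ with a real function $\beta$ that does not depend on $\zeta$. Hence
\[
h^{-4}\ip{u^h,(1-B_h)u^\zeta}\to\ip{\psi,(\cL+i\beta)\zeta}\qquad\text{whenever }u^h\to\psi.
\]
For $u^h=u^\zeta$ the left-hand side is real. This gives $\beta=0$ and the first claim.

For the second claim we write
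\[
\cQ_h(u^h)=2\re\ip{u^h,(1-B_h)u^\zeta}-\cQ_h(u^\zeta)+\cQ_h(u^h-u^\zeta)
\]
and apply Lemma~\ref{le:coer} to the last term. We obtain
\[
\liminf h^{-4}\cQ_h(u^h)\ge2\re\ip{\psi,\cL\zeta}-\ip{\zeta,\cL\zeta}-C\|\psi-\zeta\|_{L^2(Q)}^2 .
\]
It remains to let $\zeta\to\psi$ in $H^1_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The signs of $c_3$ and $M$ come from Propositions~\ref{prop:band} and~\ref{prop:cell}.

\textit{Compactness and liminf-inequality.} Let $\cE_h(\Gamma_h)\le C$ and put $\ph_h:=v\alpha_h$. By \eqref{eq:identity} and Proposition~\ref{prop:apriori}, we have $\cN(u^h)\le Ch^2$ and $\cR_h(\Gamma_h,v\ph_h)\le Ch^4$. Lemma~\ref{le:limit} gives a subsequence with $u^h\to\psi\in H^1_A$ and $\Gamma_h\to\psi$, which is (i). Along this subsequence, \eqref{eq:Iexp} and Lemma~\ref{le:quad} yield
\[
\liminf\cE_h(\Gamma_h)\ge\liminf h^{-4}\cI_h(\ph_h)\ge\cE(\psi).
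\]
Limits in the sense of Definition~\ref{def:conv} are unique. So (ii) follows by starting from a subsequence that realizes the lower limit.

\textit{Recovery sequence.} By density and a diagonal argument, it is enough to consider smooth $\psi=\zeta$. Let $\ph^\zeta\in\cH_h$ have the cell coordinates \eqref{eq:ansatz}. Let $\ph^\pm$ be its symmetric and antisymmetric parts, with cell coordinates $u^\pm$. Up to $O(h^2)$ in $\cH_h$,
\[
\ph^\zeta(x,y)=h\,e^{-i\theta_j(x)-i\theta_j(y)}\zeta(hj)\,\ph_*(x,y)\qquad\text{for }x\in j+Q .
\]
The factor in front of $h\ph_*$ is bounded. For $x\in LQ$ and bounded $|x-y|$, both this factor and its transpose equal $\zeta(hx)+O(h)$. As $\ph_*\in\fK$ is symmetric, $\|\ph^-\|_2=o(h)$. Since $B_h$ commutes with transposition, Lemma~\ref{le:coer} gives
\[
\cQ_h(u^+)=\cQ_h(u^\zeta)-\cQ_h(u^-)\le\cQ_h(u^\zeta)+o(h^4).
\]
Thus $\cN(u^+)\le Ch^2$ and $u^+\to\zeta$. By \eqref{eq:Iexp} and Lemma~\ref{le:quad}, $\limsup h^{-4}\cI_h(\ph^+)\le\cE(\zeta)$.

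By Lemma~\ref{le:gibbs}(i) there are states with $\cR_h(\Gamma_h,v\ph^+)\le h^5$. They converge to $\zeta$ by Lemma~\ref{le:limit}, and $\limsup\cE_h(\Gamma_h)\le\cE(\zeta)$ by \eqref{eq:identity}. Together with (ii) this proves (iii). The statements about minima are the standard consequences of (i)--(iii).
\end{proof}

\begin{corollary}[Onset of superconductivity]
Assume \ref{H1}--\ref{H5}, and let $h$ be small. If $\inf\operatorname{spec}\cL<0$, then $\Gamma_0$ does not minimize $\cF_h$. If $\inf\operatorname{spec}\cL>0$, then $\Gamma_0$ is the only minimizer.
\end{corollary}

\begin{proof}
In the first case $\min\cE<0$. In the second, suppose that $\Gamma_h\ne\Gamma_0$ and $\cE_h(\Gamma_h)\le0$ along a sequence. Then $\ph_h:=v\alpha_h\ne0$, because $\Gamma_0$ is the only minimizer of $\cF_h^0$. By the proof above, $u^h\to0$ and $\|u^h\|_4=o(h)$. From \eqref{eq:Pup} and \eqref{eq:sob} we get
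\[
\cQ_h(u^h)\le C\|u^h\|_4^4\le o(1)\,\cN(u^h)^2.
\]
By Lemma~\ref{le:coer}, the sequence $\tilde u^h:=hu^h/\|u^h\|_2$ satisfies $\cN(\tilde u^h)\le Ch^2$. A subsequence converges to some $\psi$ with $\|\psi\|_{L^2(Q)}=1$, and Lemma~\ref{le:quad} gives $\ip{\psi,\cL\psi}\le0$. This is a contradiction.
\end{proof}

We conclude with attractions that are not of positive type. Under non-degeneracy conditions, the local part of the result survives.

\begin{theorem}[General attractions]\label{th:local}
Replace \ref{H3} by the assumption that \ref{S} holds and $c_3>0$. Then there is $\delta>0$, independent of $h$, such that the conclusions of Theorem~\ref{th:main} hold for $\cF_h$ restricted to the states with $\sup_j\|v\alpha\|_{L^2((j+Q)\times\R^d)}\le\delta$.
\end{theorem}

\begin{proof}
If $\|u\|_\infty\le\delta$, then $\|u\|_6^3\le\delta\|u\|_4^2$ and $\|u\|_4^4\le2\|Pu\|_4^4+2\delta^2\cN(u)^2$. For small $\delta$, \eqref{eq:Iexp} and Lemma~\ref{le:coer} give
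\[
\cI_h(\ph)\ge c\,\cN(u)^2+\tfrac12c_3\|Pu\|_4^4-Ch^2\|u\|_2^2\ge\tfrac c2\,\cN(u)^2-Ch^4 .
\]
This replaces Proposition~\ref{prop:apriori}, the only other place where \ref{H3} was used. The recovery states satisfy the constraint. Indeed, the cell coordinates of their pair wave functions are $h\psi_h(hj)\alpha_*+O(h^2)$ in $\|\cdot\|_2$, and hence they are $O(h^{1/2})$ uniformly in $j$.
\end{proof}

Global compactness, however, can fail without \ref{H3}. The example below pairs two levels on opposite sides of the chemical potential, and so imitates the first-order transition in a Zeeman field \cite{Sar}.

\begin{proposition}[A first-order transition]\label{prop:first}
Let $A=0$, $U=0$ and $D=0$. There are $W,\mu,V$ satisfying \ref{H1}--\ref{H2}, and $T_c>0$ with $\Lambda(T_c)=1$ and $\Lambda<1$ on $(T_c,\infty)$, such that $\inf\cF_h\le\cF_h(\Gamma_0)-c$ for all $h$.
\end{proposition}

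\begin{proof}
Let $t_0:=\ln2$, $\varrho:=\cosh^{-2}t_0=16/25$ and $g:=(t_0\varrho)^{-1}$. Let $0\le V\le g$ be smooth and even, equal to $g$ near $\pm e_1/3$, and supported within distance $1/10$ of these points. Take $\mu=0$ and two cubes of small side $\ell$ in the interior of $Q$, with centers differing by $e_1/3$. Let $W$ equal $\pm1-d\pi^2/\ell^2$ on the two cubes, and $m$ on the rest of $Q$.

As $m\to\infty$, the fibers of $H$ converge in norm resolvent sense to the Dirichlet operator on the cubes, by monotone convergence of forms and compactness of the resolvents. The convergence is uniform in the quasi-momentum by Dini's theorem. The Dirichlet ground states $f_\pm$ have energies $\pm1$, and all other levels tend to infinity as $\ell\to0$. Let $\Pi_\pm$ project onto the span of the translates of $f_\pm$. Along a suitable sequence $(\ell,m)$, for every $n$ and locally uniformly in $T$,
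\[
\Big\|(H-i\omega_n)^{-1}-\sum_\pm(\pm1-i\omega_n)^{-1}\Pi_\pm\Big\|\to0 .
\]
The potential $V$ couples only the two cubes of the same cell. With $t:=1/(2T)$, dominated convergence gives $\Lambda(T)\to g\,t\cosh^{-2}t$ locally uniformly. This limit equals $1$ at $t_0$, and its derivative is positive on $(0,t_0]$ because $2t_0\tanh t_0<1$. In view of \eqref{eq:Lambda}, the largest solution $T_c$ of $\Lambda(T)=1$ exists eventually and tends to $1/(2t_0)$.

Let $h=1$, and let $\Delta$ be the periodic extension of $(s/t_0)(f_+\otimes f_-+f_-\otimes f_+)$. Then $\Delta=v\ph$ with $\ph=(2g)^{-1/2}\Delta$. In the limit, the non-zero eigenvalues of each fiber of $Y_n$ are $-(s/t_0)^2(1\pm i\omega_n)^{-2}$. The product formula for $\cosh$ yields
\[
t_0\,\cI_1(\ph)\to\varrho s^2-\ln(1+\varrho\sinh^2s)=\varrho\Big(\frac\varrho2-\frac13\Big)s^4+O(s^6).
\]
Since $\varrho<2/3$, this is negative for a small fixed $s>0$. So, far enough along the sequence, Lemma~\ref{le:gibbs}(i) and \eqref{eq:identity} provide a $\Z^d$-periodic state with lower free energy than $\Gamma_0$. It is a state for every $h$, with the same free energy per unit volume.
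\end{proof}

\appendix
\section{Auxiliary expansions}\label{app}

Let $H':=(p+\mathbf a)^2+W+\tilde U-\mu$, with $\mathbf a$ smooth and real and $\tilde U$ bounded and real. For $s\in\R$ and $|\omega|\ge c$,
\begin{equation}\label{eq:CT}
|\omega|\,\big\|\ip x^s(H'-i\omega)^{-1}\ip x^{-s}\big\|+|\omega|^{1/2}\big\|\ip x^s(p+\mathbf a)(H'-i\omega)^{-1}\ip x^{-s}\big\|\le C_s,
\end{equation}
uniformly in $\mathbf a$ and for $\|\tilde U\|_\infty\le C$. For $s=0$ this holds because, by the diamagnetic inequality, $W$ is infinitesimally form bounded with respect to $(p+\mathbf a)^2$, uniformly in $\mathbf a$. For general $s$ we use the argument of Combes and Thomas \cite{CT}. Conjugating $H'$ with $\ip{\eps x}^s$ adds an operator of first order in $p+\mathbf a$ with coefficients $O(\eps)$, and a Neumann series converges for small $\eps$.

We write $Z=\cO(\delta)$ if for every $s\ge0$ there are $s'$ and $C$, independent of $h$ and of all indices, with $\|\ip x^sZ\ip x^{-s'}\|\le C\delta$. Such bounds multiply under products and tensor products. Below $\omega_n^c:=(2n+1)\pi T_c$.

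\begin{proof}[Proof of Lemma~\ref{le:exp}]
\textit{Step 1: The resolvent seen from one cell.} Let $F_{aa'}:=\partial_{a'}A_a-\partial_aA_{a'}$, which is smooth and periodic. A direct computation gives
\[
J_jH_hJ_j^*=(p+\mathbf a_j)^2+W+h^2U(hj+hx)-\mu,
\]
where
\[
\mathbf a_j(x)=h^2\int_0^1tF(hj+thx)x\dd t=\tfrac12h^2F(hj)x+O(h^3\ip x^2),\qquad\operatorname{div}\mathbf a_j=O(h^3\ip x).
\]
Put $\Sigma_n(X):=F(X)x\cdot p+U(X)+iD\omega_n^c$. By \eqref{eq:CT}, we have $\Sigma_nG_n=\cO(1)$ and
\[
(J_jH_hJ_j^*-i\omega_n)G_n=1+h^2\Sigma_n(hj)G_n+\cO(h^3).
\]
Iterating the resolvent identity and using \eqref{eq:CT} again, we get
\begin{equation}\label{eq:res}
J_jG_{h,n}J_j^*=G_n-h^2G_n\Sigma_n(hj)G_n+\cO(h^3/|\omega_n|).
\end{equation}
This also gives the expansions of the adjoint, which has index $-n-1$, and of the complex conjugate.

\textit{Step 2: Change of cell.} We have $J_jJ_{j+l}^*f(x)=e^{i\theta_j(j+l)}e^{i\Phi(x)}f(x-l)$, where $\Phi(x)$ is the circulation of $\mathbf a_j$ around the triangle $0,x,l$. Hence
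\[
|\Phi(x)|\le Ch^2|x||l|,\qquad\Phi(x)=\tfrac12h^2F(hj)x\cdot l+O(h^3\ip x^3\ip l^3).
\]
It follows that
\begin{equation}\label{eq:change}
\bJ_j\bJ_{j+l}^*\,u_{j+l}=e^{i\Phi(x)\pm i\Phi(y)}\sigma_{-l}(S_lu)_j ,
\end{equation}
with the upper sign for $\cH_h$ and the lower sign for $\cH_h^0$.

\textit{Step 3: Parts (i) and (ii).} The kernel of $G_{h,n}\Delta\bar G_{h,n}$ is $(G_{h,n}\otimes G_{h,n}^*)\Delta$, and $\Delta=\sum_k\bJ_k^*vu_k$. So its $j$-th cell coordinate is
\[
\sum_l\chi\,e^{i\Phi(x)+i\Phi(y)}\sigma_{-l}\,\big[\bJ_{j+l}(G_{h,n}\otimes G_{h,n}^*)\bJ_{j+l}^*\big]\,v\,(S_lu)_j .
\]
The operator $v\chi$ maps $\fK$ boundedly into every polynomially weighted $L^2$-space, and $\chi\sigma_{-l}=\cO(\ip l^{-N})$. By Steps~1 and~2, the operator acting on $(S_lu)_j$ therefore equals
\[
\chi\sigma_{-l}(G_n\otimes G_n^*)v\chi+h^2e_{n,l}(hj)+O\big(h^3\omega_n^{-2}\ip l^{-N}\big).
\]
The first term and $e_{n,l}$ are $O(\omega_n^{-2}\ip l^{-N})$, and $e_{n,l}(X)$ is linear in $(F(X),U(X),D)$. On $\cH_h^0$ the same computation applies to $G_{h,n}\otimes\bar G_{h,n}$. Its leading term is the same, because $\bar G_n=G_n^*$.

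Part (i) follows by replacing $S_lu$ with $Pu$ and using \eqref{eq:sob}. Multiplying by $Tv$ and summing over $n$ gives the expansions in (ii). The terms of $b_l'$ that contain $U$ and $D$ are $-U\partial_\mu b_l-DT_c\partial_Tb_l$. The terms that contain $F$ change sign under complex conjugation, because conjugation reverses $i$ and $p$ and exchanges $n$ with $-n-1$. Their expectation in the real vector $\ph_*$ is thus purely imaginary. This proves (ii).

\textit{Step 4: Part (iii).} In $\tau(Y_n^2)=\tau\big((\Delta\bar G_{h,n}\Delta^*G_{h,n})^2\big)$, we split each $\Delta$ into the pieces $1_k\Delta$ and conjugate by $J_j$. With $l_0:=0$, this gives
\[
\tau(Y_n^2)=h^d\sum_{j\in LQ}\sum_{l_1,l_2,l_3}\Tr\big(Z_{l_0}\bar G'Z_{l_1}^*G'Z_{l_2}\bar G'Z_{l_3}^*G'1_Q\big),\qquad G':=J_jG_{h,n}J_j^* .
\]
By \eqref{eq:change}, $Z_l$ has the kernel $e^{i\Phi(x)+i\Phi(y)}\sigma_{-l}v(S_lu)_j$. This kernel is supported in $x\in l+Q$, and $v$ makes it decay rapidly in $y-l$. So $Z_l$ and $Z_l^*$ are $\cO(\ip l^{-N}\|u_{j+l}\|)$, even in weighted Hilbert--Schmidt norm. Removing the phase $\Phi$ changes them by $h^2$ times such a bound. By \eqref{eq:res}, each trace equals
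\[
\mathfrak q_{n,l_1,l_2,l_3}\big(u_j,(S_{l_1}u)_j,(S_{l_2}u)_j,(S_{l_3}u)_j\big)+O\Big(h^2\omega_n^{-4}\prod_{i=0}^3\ip{l_i}^{-N}\|u_{j+l_i}\|\Big).
\]
Here $\mathfrak q_{n,l_1,l_2,l_3}$ is the real-multilinear form obtained for $\Phi=0$ and $G'=G_n$. Its norm is $O(\omega_n^{-4}\prod_i\ip{l_i}^{-N})$.

We replace its four arguments, one at a time, by $Pu_j$. By \eqref{eq:sob} and H\"older's inequality with exponents $(2,6,6,6)$, the total error is $O(\cN(u)\|u\|_6^3)$. The earlier remainder obeys the same bound, since $h^2\|u\|_4^4\le h^2\|u\|_2\|u\|_6^3$. Finally, for $z\in\mathbb C$,
\[
\sum_{l_1,l_2,l_3}\mathfrak q_{n,l_1,l_2,l_3}(z\ph_*,z\ph_*,z\ph_*,z\ph_*)=|z|^4\,\tau_0\big((G_n\Delta_*G_n^*\Delta_*)^2\big).
\]
Summing over $n$ and using $T=T_c+O(h^2)$ proves (iii).
\end{proof}

\end{document}
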